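\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ft}{\mathfrak t}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fu}{\mathfrak u}
\newcommand{\RR}{\mathbb R}

\begin{document}

\begin{center}
{\bf\LARGE Trefoil knot and the uniqueness\\[2mm]
of a Standard Model family}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
W\c{a}s counted 12 `waves' on a lattice and, per family and handedness, 16
`sources' made from a trefoil knot. The numbers match the Standard Model,
except for one spare source and a missing Higgs field. We prove that this
pattern is rigid, with no assumption on the type of gauge group or
representation. In $d$ space dimensions the sources admit distinct, covariant,
chiral, anomaly-free charges and masses from one scalar only for $d=3$. They
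are then a Standard Model family with a right-handed neutrino, and a scalar
that preserves colour must be the Higgs doublet. More generally, an
anomaly-free theory with chiral charges, at least 12 gauge bosons and all
fermion masses from one scalar of definite charge has at least 16 Weyl
fermions. If it has exactly 16, their charges are those of the spinor of
$SO(10)$. With 11 gauge bosons there are infinitely many other solutions.
\end{abstract}

\section{Introduction}

Knots have been candidates for the constituents of matter since Kelvin's vortex
atoms \cite{kelvin}, and they returned to field theory as the solitons of
Faddeev and Niemi \cite{FN}. In 1997 W\c{a}s \cite{Was} noticed that the ways of
placing a cut trefoil in a space-time lattice fall into classes of the same
sizes as the multiplets of quarks and leptons. He assigned no charges,
constructed no group action, and described the identification as arbitrary.

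Later models attach charges to quantum trefoils \cite{Fink} or to braided
ribbons \cite{BT}, and relate the ribbons to $SU(5)$ \cite{Cartin} or to the
weights of $SU(3)\times U(1)_{\rm em}$ \cite{CAK}. A recent review \cite{Grev}
notes that the ribbon constructions do not by themselves supply the complete
gauge structure. Algebraic models \cite{Gres,BBB} do reproduce it, starting
from a suitably chosen algebra.

Uniqueness has been studied separately, through anomalies. The classical
arguments \cite{GM,BM} take the Standard Model group as given. Frampton and
Mohapatra \cite{FM} assume $SU(3)\times U(1)\times G'$, with $G'$ simple and
with colour triplets and singlets only. The work closest to ours is that of
Gato-Rivera and Schellekens \cite{GS}. They derive the family structure of
objects with two ends, open strings, by requiring that a single Higgs field
leave no massless charged particle. They assume two unitary gauge factors and
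tensors of rank at most two. We borrow the idea of a single Higgs field, in a
form that also demands a mass for the neutrino.

In this letter the gauge group is an arbitrary compact connected group and the
representation is arbitrary. We show that the sources of \cite{Was} and mass
generation determine the charges and the waves (Theorem 1), and that the
sources and the waves determine the charges and the Higgs field (Theorem 2). We
then discard the knots and show that the numbers 12 and 16 already suffice
(Theorem 3). To our knowledge these three statements are new. The solution they
single out is the familiar one of grand unification \cite{GUT,BH}.

\medskip
We begin with the waves, on a lattice with $d$ space axes and one time axis.
Each of the $d+1$ links at a junction has $d$ transverse modes, so the rule of
\cite{Was} gives $d(d+1)$ waves.\footnote{One may object that a rope can be
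knotted only for $d=3$. We use $d$ merely as a parameter of the counting rule,
to test whether the rule could have succeeded for other values. The anomaly
conditions below are always the four-dimensional ones.}

The coordinate plane in which the knot lies labels identical copies of the
sources, three of them for $d=3$. We consider one copy. Each loose end of a cut
knot points along a space axis $i=1,\dots,d$, into the future ($+$) or into the
past ($-$). The two ends are interchangeable. Together with the uncut knot
$\circ$ this gives six classes,
\begin{equation}\label{list}
(i\pm),\qquad (ij)\ \ (i\ne j),\qquad (ii),\qquad (\pm\pm),\qquad (+-),\qquad\circ ,
\end{equation}
where $(\pm\pm)$ stands for $(++)$ and $(--)$. There are
$\frac12(d+2)(d+3)+1$ objects in all. We treat them as left-handed Weyl
fermions and their mirror images as the conjugate fields. The group
$\Gamma=S_d\times\mathbb Z_2$ relabels them by permuting the axes and
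exchanging future with past.

To say what a consistent assignment of charges is, consider any $N$ left-handed
fermions and a closed connected gauge group $G\subset U(N)$. Choose a basis of
weight vectors. The Cartan generators are then diagonal and form a subspace
$\ft\subset\RR^N$ spanned by rational vectors. The \emph{charge} of the fermion
$s$ is its weight, the linear form $\lambda_s(X)=X_s$ on $\ft$. We use the
following conditions.

\begin{itemize}
\item[(A)] \emph{Anomalies cancel.} We have
$\sum_s\lambda_s=\sum_s\lambda_s^3=0$ on $\ft$. Also, the $SU(2)$ of each root
has even total index \cite{Wit}, a multiplet of dimension $k$ having index
$k(k^2-1)/6$.
\item[(C)] \emph{The charges are chiral.} We have $\lambda_s+\lambda_{s'}\ne0$
for $s\ne s'$. This is chirality with respect to the maximal torus, as in
\cite{CDF}, except that one neutral fermion is allowed.
\item[(M)] \emph{One scalar gives all masses.} For some linear form $h\neq0$,
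the fermions can be divided into pairs of \emph{partners} with
$\lambda_s+\lambda_{s'}=\pm h$.\footnote{Given (A) and (C), this holds whenever
the vacuum value of a scalar component of charge $h$ produces, through Yukawa
couplings, a non-singular mass matrix. A non-zero term of the determinant gives
a permutation $\pi$ with $\lambda_s+\lambda_{\pi s}=\pm h$. Even cycles split
into pairs. On an odd cycle an alternating sum shows that each charge is a
half-odd multiple of $h$. Two neighbours have the same sign, hence charge
$\pm h/2$; set one aside and pair the rest. By (C) all fermions set aside have
the same sign. By $\sum\lambda_s=0$ their number is even, so they can be paired
too.}
\item[(K)] \emph{The fermions are the knots.} They are labelled by
(\ref{list}), their charges are pairwise distinct, and $\Gamma$ maps $\ft$ to
itself.
\end{itemize}

The group $G$ may be abelian. Polarizing the cubic equation gives
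$\sum_sX_s^2Y_s=0$ for $X,Y\in\ft$. Hence (A) and (C) imply that
\begin{equation}\label{nopair}
\text{no $X\in\ft$ equals $1$ on one fermion, $-1$ on another and $0$ on the rest.}
\end{equation}

\begin{lemma}
Under (A) and (M), $N=4n$ and the charges can be written as
\begin{equation}\label{munu}
\tfrac12h\pm\mu_k,\qquad-\tfrac12h\pm\nu_k\qquad(k=1,\dots,n),\qquad
\sum_k\mu_k^2=\sum_k\nu_k^2 .
\end{equation}
The forms $h,\mu_1,\dots,\mu_n$ span $\ft^*$, so $G$ has rank at most $n+1$.
The form $h$ divides the quintic $\Pi=\sum_s\lambda_s^5$.
\end{lemma}

\begin{proof}
Let $n_\pm$ pairs have sum $\pm h$. Then $\sum\lambda_s=(n_+-n_-)h$, so
$n_+=n_-$. Next, $\sum\lambda_s^3=3h(\sum\mu_k^2-\sum\nu_k^2)$, which gives
(\ref{munu}). If $h$ and all $\mu_k$ vanish on $X$, then so do all $\nu_k$, and
$X=0$. On the hyperplane $h=0$ the charges cancel in pairs, so $\Pi$ vanishes
there.
\end{proof}

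The quadratic relation is the familiar cancellation of anomalies among the zero
modes on a vortex \cite{Wstr}. The lemma already accounts for two choices made
in \cite{Was}. If the ends were not interchangeable, as for a non-invertible
knot, there would be $(d+2)^2+1$ objects, never a multiple of 4. For $d=3$, the
three other ways of orienting or not orienting the space and time axes give
11, 29 and 37 objects, and fail as well.

We now find the charges that the sources can carry.

\begin{lemma}
Assume (A), (C), (K) and $d\ge3$. Then $d\ne4$ and
$\ft=U\oplus\RR\oplus\ft_0$. Here $U$ has coordinates $x_1,\dots,x_d$ with
$\sum x_i=0$, the line $\RR$ has coordinate $z$, and $\ft_0$ is the part fixed
by $\Gamma$. The charges are
\begin{equation}\label{ansatz}
\begin{aligned}
\lambda_{i\pm}&=cx_i\pm z+q,&\lambda_{ij}&=b(x_i+x_j)+g,&\lambda_{ii}&=ax_i+f,\\
\lambda_{\pm\pm}&=\mp rz+\ell,&\lambda_{+-}&=p,&\lambda_\circ&=p',
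\end{aligned}
\end{equation}
where $a,b,c,r$ are non-zero rationals and $q,g,f,\ell,p,p'$ are linear forms
on $\ft_0$. Moreover $q\ne0$, $\ell\ne0$ and
\begin{equation}\label{eqs}
a^3+(d-4)b^3+2c^3=0,\qquad a^2f+(d-2)b^2g+2c^2q=0,\qquad dq+r^2\ell=0 .
\end{equation}
\end{lemma}

\begin{proof}
The real functions on the list (\ref{list}) have the following isotypic
components under $\Gamma$. Throughout, $\sum x_i=0$ and unmentioned values are
zero.
\begin{enumerate}
\item Functions constant on each class.
\item The space $U\otimes\RR^3$, spanned by the functions with values $ax_i$,
$b(x_i+x_j)$, $cx_i$ on $(ii)$, $(ij)$, $(i\pm)$.
\item The plane of functions with values $\pm z$ on $(i\pm)$ and $\pm z'$ on
$(\pm\pm)$.
\item The irreducible space of functions $\pm x_i$ on $(i\pm)$.
\item For $d\ge4$, the irreducible space of functions on the $(ij)$ with
$\sum_{j\neq i}X_{ij}=0$ for every $i$.
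\end{enumerate}
The space $\ft$ is the sum of its intersections with these components, and each
intersection is rational.

Component 5 contains the function equal to $2$ on $(12),(34)$ and to $-1$ on
$(13),(14),(23),(24)$. Its cubes add up to 12, so this component is absent. If
component 4 were present, polarization would give
$\sum_ix_i^2(\lambda_{i+}+\lambda_{i-})=0$ for all $x$. Taking for $x$ the
permutations of $(1,-1,0,\dots,0)$ and using $d\ge3$, we would get
$\lambda_{i+}+\lambda_{i-}=0$, against (C). By (\ref{nopair}), $\ft$ meets
component 3 in at most a line. Distinctness of the charges requires such a
line, with $z$ and $z'$ both non-zero.

Component 2 meets $\ft$ in $U\otimes L$ for a rational subspace
$L\subset\RR^3$. With $P_k=\sum x_i^k$ we have
\begin{equation}\label{power}
\begin{gathered}
\sum_{i<j}(x_i+x_j)^2=(d-2)P_2,\qquad\sum_{i<j}(x_i+x_j)^3=(d-4)P_3,\\
\sum_{i<j}(x_i+x_j)^5=(d-16)P_5+10P_2P_3 .
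\end{gathered}
\end{equation}
So the first equation of (\ref{eqs}) holds on $L$. For $d=4$ its rational
solutions have $a=0$, and all the $(ii)$ would have the same charge. For
$d\ne4$ it defines a smooth plane cubic, which contains no line, so
$\dim L\le1$. Distinctness gives $\dim L=1$ and $abc\ne0$. The other two
equations are the coefficients of $P_2$ and $z^2$ in $\sum\lambda_s^3$.
Finally $2\ell=\lambda_{++}+\lambda_{--}\ne0$, and hence $q\ne0$.
\end{proof}

We call the restriction of a charge to $U$ its \emph{$x$-part}. Exchanging the
names $(++)$ and $(--)$ if necessary, we take $r>0$.

For $d=3$ the equations can be solved completely. Euler proved that the rational
solutions of $\alpha^3+\beta^3=2\gamma^3$ with $\gamma\ne0$ have
$\alpha=\beta=\gamma$ \cite{Euler}.\footnote{A Fermat cubic is used in a similar
way in \cite{LT}, to fix hypercharges. Here Euler's cubic fixes the colour
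charges.} Thus $-a=b=c$, and we rescale $x$ to make $c=1$. The linear equations
in (\ref{eqs}) and $\sum\lambda_s=0$ give
\begin{equation}\label{sol}
f=-q+w,\quad g=-q-w,\quad\ell=-3q/r^2,\quad p=-\ell+\eta,\quad p'=-\ell-\eta
\end{equation}
for some forms $w,\eta$. On $\ft_0$ the cubic equation becomes
\begin{equation}\label{eta}
18\,q\,(\eta^2/r^2-w^2)=0 .
\end{equation}
Exchanging the names $(+-)$ and $\circ$ if necessary, we get $\eta=rw$. Also
$w\ne0$, since $(11)$ and $(23)$ have different charges. For $r=1$ the result
is Table 1.

\begin{table}[ht]
\centering
\begin{tabular}{cccccc}
object&number&charge&multiplet&$Y$&field\\\hline
$(i\pm)$&6&$x_i\pm z+q$&$(3,2)$&$1/6$&$Q$\\
$(jk)$&3&$-x_i-q-w$&$(\bar3,1)$&$-2/3$&$u^c$\\
$(ii)$&3&$-x_i-q+w$&$(\bar3,1)$&$1/3$&$d^c$\\
$(\pm\pm)$&2&$\mp z-3q$&$(1,2)$&$-1/2$&$L$\\
$(+-)$&1&$3q+w$&$(1,1)$&$1$&$e^c$\\
$\circ$&1&$3q-w$&$(1,1)$&$0$&$\nu^c$
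\end{tabular}
\caption{The sources for $d=3$, with $\{i,j,k\}=\{1,2,3\}$. Hypercharge $Y$ is
$(q,w)=(\frac16,\frac12)$ and $B-L$ is $(q,w)=(\frac13,0)$.}
\end{table}

The table has a compact form. Attach to the five directions $A$ the forms
$v_i=x_i-2q$ and $v_\pm=w\pm z$, and put $\sigma=\frac12\sum v_A$. Then
\begin{equation}\label{spinor}
\lambda_\circ=-\sigma,\qquad\lambda_{AB}=v_A+v_B-\sigma\quad(A\ne B),\qquad
\lambda_{AA}=\sigma-v_A .
\end{equation}
These are the sixteen sums $\frac12\sum\pm v_A$ with an even number of plus
signs, that is, the weights of the spinor of $SO(10)$. For any five linear
forms $v_A$, independent or not, we call (\ref{spinor}) \emph{spinor charges}.
A product of one to four different signs averages to zero over the sixteen
patterns, and the product of all five is $-1$. Therefore
\begin{equation}\label{quintic}
\sum\lambda_s=\sum\lambda_s^3=0,\qquad\Pi=-60\prod_Av_A .
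\end{equation}

\begin{theorem}
Let $d\ge1$. Conditions (A), (C), (K), (M) can be satisfied if and only if
$d=3$. Up to the two exchanges of names above, the charges are then those of
Table 1 with $q\ne0$ and $w\ne0$. Furthermore:
\begin{itemize}
\item[(i)] The possible charges of the scalar are exactly $h=\pm v_A$.
\item[(ii)] If $G$ does not mix the six classes, then
$\dim G\le8+3+\dim\ft_0$. Equality holds exactly for the algebra
$\su(3)\oplus\su(2)\oplus\ft_0$ with the multiplets of the table.
\item[(iii)] If some object is neutral, then $\dim\ft_0=1$ and its generator
is the Standard Model hypercharge.
\end{itemize}
\end{theorem}

\begin{proof}
For $d=1,2,4,5$ we have $N=7,11,22,29$, which Lemma 1 excludes. Let $d\ge6$. By
(\ref{power}),
\[
\Pi|_U=\bigl(a^5+(d-16)b^5+2c^5\bigr)P_5+10b^5P_2P_3 .
\]
This is non-zero, because $P_2,P_3,P_5$ are algebraically independent on $U$.
So $h|_U$ is a non-zero linear factor of $\Pi|_U$. Up to scale there are at
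most five such factors, and the alternating group permutes them. This group is
simple and has more than $5!$ elements, so it fixes each factor up to scale. It
has no non-trivial one-dimensional character, so it fixes $h|_U$. But it fixes
no non-zero form on $U$, a contradiction.

Let $d=3$. We must show that $r=1$. The only $x$-parts are $0$ and $\pm x_i$.
Suppose first that $h|_U=0$. The partner of $(1+)$ is $(11)$ or $(23)$, so $h$
contains $z$ with coefficient $\pm1$. The partner of $\circ$ is then one of the
$(\pm\pm)$, and $r=1$.

Suppose instead that $h|_U\ne0$. Since $\circ$ has a partner, we may take
$h|_U=x_3$. The partner of $(11)$ must have $x$-part $-x_2$, so $h$ does not
contain $z$. The partner of $(3+)$ then has zero $x$-part and contains $z$ with
coefficient $-1$. Again $r=1$.

Conversely, the charges of the table with $q,w\neq0$ are distinct, chiral and
$\Gamma$-covariant. They satisfy (A) for the algebra in (ii), by
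(\ref{quintic}) and because every root $SU(2)$ has four doublets. Let
$A,B,C,D,E$ be the five directions in any order. Then
\begin{equation}\label{yuk}
\lambda_\circ+\lambda_{AA}=-v_A,\qquad\lambda_{BB}+\lambda_{AB}=v_A,\qquad
\lambda_{BC}+\lambda_{DE}=-v_A .
\end{equation}
For fixed $A$ these $1+4+3$ pairs exhaust the list, so (M) holds with $h=v_A$.

(i) By Lemma 1 and (\ref{quintic}), any admissible $h$ is a multiple of some
$v_A$. We have just seen that its $x$-part is $\pm x_i$ or its coefficient of
$z$ is $\pm1$. So the multiple is $\pm1$.

(ii) Every root is a difference of two charges from one class. It is therefore
$x_i-x_j$, $\pm2z$ or $x_i-x_j\pm2z$. The $SU(2)$ of a root of the last kind
would act trivially on the classes $(ii)$ and $(\pm\pm)$. Its coroot would then
have $x=z=0$, and the root would vanish on its own coroot, which is impossible.
The remaining eight roots are those of $\su(3)\oplus\su(2)$, and a
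representation is determined by its weights.

(iii) A neutral object requires $w=\pm3q$. The two signs differ by the renaming
$(+-)\leftrightarrow\circ$, $(ii)\leftrightarrow(jk)$, and $w=3q$ is
hypercharge.\footnote{Without a neutral object the abelian generators are
combinations of $Y$ and $B-L$. This freedom, and its removal by a neutral
right-handed neutrino, are well known \cite{BM}.}
\end{proof}

The theorem accounts for both mismatches of \cite{Was}. The two singlets $(+-)$
and $\circ$ are $e^c$ and $\nu^c$, so the spare source supplies the
right-handed neutrino. As for the scalar, a vacuum that treats the three axes
alike, and so preserves colour, must have $h=\pm v_+$ or $h=\pm v_-$. By
(\ref{yuk}) the scalar couples the singlet $\circ$ to the doublet $(\pm\pm)$.
It is thus a colourless doublet with $Y=\pm\frac12$ and four real components.
The pairs (\ref{yuk}) are the Yukawa couplings $Qu^cH$, $Qd^cH^\dagger$,
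$Le^cH^\dagger$ and $L\nu^cH$. When $\circ$ is neutral we have $\sigma=0$ and
$\lambda_{AB}=v_A+v_B$, so the Higgs field carries the charge of a single
time-like loose end.

\medskip
The argument can also be run in the other direction. We drop the scalar and use
the waves instead, asking that a relabelling of directions be a gauge
transformation.

\begin{theorem}
Assume (A), (C), (K), and that $\Gamma$ acts on $\ft$ through the Weyl group of
$G$. If $d\ge3$, then $d\in\{3,5,7\}$, and all three values occur. If $d\ge1$
and $\dim G=d(d+1)$, then $d=3$, the gauge algebra is
$\su(3)\oplus\su(2)\oplus\fu(1)$ and the fermions are those of Table 1. In
particular (M) follows.
\end{theorem}

\begin{proof}
Let $d\ge3$. By Lemma 2, the transpositions of axes and the exchange of future
with past act on $\ft$ as reflections. Every reflection in a Weyl group belongs
to a root \cite[\S1.14]{Hum}. So $G$ has $d(d-1)$ roots proportional to the
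$x_i-x_j$ and two proportional to $z$.

\emph{Possible dimensions.} Let $d\ge5$. Rescale $x$ so that $\alpha=x_1-x_2$
is a root. Its coroot $H$ has $x=(1,-1,0,\dots,0)$ and no other component, so
$a,b,c$ are integers. If a weight $\lambda$ has $|\lambda(H)|\ge2$ and
$\epsilon$ is the sign of $\lambda(H)$, then $\lambda-\epsilon\alpha$ is also a
weight.

Write $x$-parts as vectors of coefficients, defined up to a common constant. By
(\ref{ansatz}) such a vector takes at most two values. If $|b|\ge2$, then
$\lambda_{13}-\epsilon\alpha$ would take the three values $\epsilon,b,0$. Hence
$|b|=1$, and we choose the sign of $x$ so that $b=1$.

Since $d\ge5$, a vector with exactly two non-zero entries can belong only to an
$(ij)$, and both entries must then equal 1. If $|c|\ge2$, then
$\lambda_{1+}-\epsilon\alpha$ would have such a vector and also contain $z$.
Hence $|c|=1$. If $|a|\ge2$, the same test on $\lambda_{11}-\epsilon\alpha$
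gives $a=2$, and (\ref{eqs}) reads $d+4\pm2=0$. Hence $|a|=1$. Now (\ref{eqs})
leaves
\[
(d,a,c)=(5,1,-1)\qquad\text{or}\qquad(7,-1,-1).
\]
Both occur with $\su(d)\oplus\su(2)\oplus\fu(1)$. Take $r=1$ and
\[
(q,g,f,\ell,p,p')=(1,0,-2,-d,d+1,d-1).
\]
Then (\ref{eqs}) holds, the linear anomaly is $2d-2d-2d+2d=0$, and the cubic
one is $2d-8d-2d^3+(2d^3+6d)=0$. Every root $SU(2)$ has $d+1$ doublets.
Conditions (C) and (K) can be read off from (\ref{ansatz}). The case $d=3$ is
realized by Table 1.

\emph{Counting the waves.} Let $\dim G=d(d+1)$, and let $k$ be the number of
roots besides those already found. Then
\[
\dim\ft_0+k=d-2 .
\]
A root with non-zero $x$-part has at least $d$ images under $S_d$, so the $k$
extra roots have zero $x$-part. By (\ref{eqs}) and (A), an element of $\ft_0$
with $q=g=0$ has $f=\ell=0$ and $p=-p'$. It vanishes by (\ref{nopair}), so
$\dim\ft_0\le2$. As $k$ is even and $d$ is odd, $\dim\ft_0=1$ and $k=d-3$. The
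roots with zero $x$-part therefore form a system of $d-1$ roots on the plane
$\RR\oplus\ft_0$.

For $d=5$ this system is $A_1+A_1$. Its Weyl group sends $\lambda_{++}$ to
$-\lambda_{++}$, against (C).

For $d=7$ it is $A_2$, and the algebra is $\su(7)\oplus\su(3)$. The objects
$(i\pm)$ and $(ii)$ form $(\bar7,3)$ or $(\bar7,\bar3)$, and the $(ij)$ are
$\su(3)$ singlets. The other four objects form a singlet and a triplet or
antitriplet. The $\su(3)$ anomaly is $\pm7\pm1\ne0$.

For $d=3$ the algebra is $\su(3)\oplus\su(2)\oplus\fu(1)$. The two objects with
$x$-part $x_i$ form a doublet, so the coroot of $\su(2)$ has $z=1$. On the four
objects with zero $x$-part it has eigenvalues $\pm r,0,0$, so $r=1$ or $r=2$.
For $r=2$ there are three doublets and a triplet, of total index 7, against (A).
Hence $r=1$.

Finally, $\Gamma$ acts faithfully on $\ft$ because the charges are distinct.
For $d=1$ a group of dimension 2 has trivial Weyl group. For $d=2$ a group of
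dimension 6 whose Weyl group has at least four elements has algebra
$\su(2)\oplus\su(2)$, which violates (C).
\end{proof}

\medskip
One may still suspect that another list of objects, made from another knot or
from braids, would lead to a different spectrum of the same size. We therefore
drop (K) altogether.

\begin{theorem}
Assume (A), (C), (M) and $\dim G\ge12$. Then $N\ge16$. If $N=16$, the fermions
have spinor charges (\ref{spinor}). If moreover $\dim G=12$ and the charges are
pairwise distinct, then the gauge algebra is $\su(3)\oplus\su(2)\oplus\fu(1)$
and the fermions are those of Table 1.
\end{theorem}

\begin{proof}
Suppose $N\le16$. By Lemma 1, $N$ is a multiple of 4 and the rank is at most 5.
So $G$ has at least eight roots. Its Dynkin diagram then contains one of
\[
G_2,\qquad A_3,\qquad B_2,\qquad A_2+A_1,\qquad4A_1 .
\]
Indeed, a component of rank at least 3 contains $A_3$ or $B_2$. A diagram with
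none of the first three types is $kA_2+mA_1$ with $6k+2m\ge8$, and contains one
of the last two.

Let $G'\subset G$ be the subgroup with this subdiagram and the same maximal
torus. It inherits (A), (C) and (M). Write its multiplets as $R_y$, where $R$
is an irreducible representation of the semisimple part and $y$ is a linear
form on the centre. Dimensions, indices and cubic anomalies of the small
representations used below are standard; see \cite{Sl,BG}. For each simple
factor, with index $I$, the mixed anomaly gives
\begin{equation}\label{mixed}
\sum I(R)\,y=0 .
\end{equation}
We use two observations.
\begin{itemize}
\item[(a)] The multiplets on which a simple factor acts non-trivially cannot
consist of one self-conjugate $R$, or of one pair $R,\bar R$. Otherwise
(\ref{mixed}) gives $y=0$ or opposite values of $y$, against (C).
\item[(b)] Four linear forms with $\sum y_k=\sum y_k^3=0$ cancel in pairs,
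because then $\sum y_k^3=3(y_1+y_2)(y_1+y_3)(y_1+y_4)$.
\end{itemize}

\emph{Type $G_2$.} The non-trivial content is $7$, $14$ or $7+7$. All are
excluded by (a).

\emph{Type $A_3$.} Up to conjugation the non-trivial representations available
are $4,6,10,15$, with cubic anomalies $1,0,8,0$. The anomaly of a $10$ cannot
be cancelled with six further fermions. By (a), only $2(4+\bar4)$ and
$6+4+\bar4$ remain, and in both cases $N=16$.

In the first case (b) and (C) give $4_{\pm y}+\bar4_{\pm y'}$. The weights of
$4$ and $\bar4$ are $\frac12(\pm v_1\pm v_2\pm v_3)$ with an even and an odd
number of plus signs. Taking $v_{4,5}=y\pm y'$ gives (\ref{spinor}).

In the second case the indices of $4$ and $6$ are 1 and 2, and the linear
equations give
\begin{equation}\label{six}
6_\beta+4_{-\beta-\nu}+\bar4_{-\beta+\nu}+1_{\beta+\eta}+1_{\beta-\eta}.
\end{equation}
The cubic equation is $6\beta(\eta^2-4\nu^2)=0$, and $\beta\ne0$ by (C). So
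$\eta=\pm2\nu$. This is (\ref{spinor}) with $v_k=t_k+\nu$ for $k\le4$ and
$v_5=-2\beta$, where the $t_k$ are the weights of the $4$.

\emph{Type $B_2$.} The non-trivial representations available are
$4,5,10,14,16$, all self-conjugate. The last two are excluded by (a). Under the
$SU(2)$ of a long root the first three have indices $1,2,6$, so the number of
$4$'s is even. With (a), this leaves
\[
4+4+4+4,\qquad5+5+5,\qquad10+5,\qquad5+4+4,
\]
each completed by singlets to $N=16$.

The first violates (C), by (b). In the second, (\ref{mixed}) and
$\sum\lambda_s=0$ make the singlet neutral. Then (b) makes one of the $5$'s
neutral, against (C). In the third, the linear equations give
$10_\beta+5_{-3\beta}+1_{5\beta}$. This is (\ref{spinor}) with the $v_A$ equal
to the weights of $5_{-2\beta}$.

In the fourth case we have $5_\beta+4_{-\beta+\nu}+4_{-\beta-\nu}$ with
$\beta\neq0$, and three singlets of total charge $3\beta$. We claim that one
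singlet has charge $\beta$. The $\so(5)$ weights are $0,\pm e_1,\pm e_2$ for
the $5$ and $\frac12(\pm e_1\pm e_2)$ for the $4$. Split $h=h'+h_0$ into its
$\so(5)$ part and its central part.

If $h'=0$, the weights $e_1$ and $-e_1$ are partners, so $h=\pm2\beta$. The
four fermions of zero $\so(5)$ weight pair among themselves and have total
charge $4\beta$. Both pairs therefore have sum $2\beta$, and the partner of the
zero weight of the $5$ has charge $\beta$.

If $h'\ne0$, then $h'$ is a weight of $4$ or $5$, since the singlets have
partners. It is not a weight of the $5$: for $h'=e_1$, say, the weight $e_2$
would have no partner. So it is a weight of the $4$. The four fermions of
weight $\pm h'$ must then be partners of the four of weight zero, whose charges
are consequently $\beta\pm h_0\pm\nu$. One of these is $\beta$, so
$h_0=\pm\nu$, and a second one is $\beta$ as well. This proves the claim.

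The $5$ and this singlet have the weights of a $6$ of $\su(4)\supset\so(5)$. So
the charges have the form (\ref{six}), and the computation there applies. Note
that both solutions of type $B_2$ contain two fermions of equal charge.

\emph{Type $A_2+A_1$.} Up to conjugation the non-trivial $\su(3)$
representations available are $3,6,8,10,15,15'$, with cubic anomalies
$1,7,0,27,14,77$. The anomaly-free colour contents of dimension at most 16 are
$6+\bar6$ and sums of copies of $3+\bar3$ and $8$. Observation (a) excludes
$6+\bar6$, $3+\bar3$, $8$ and $8+8$. This leaves $3+\bar3+8$ and $2(3+\bar3)$,
with at most four colourless fermions.

If $\su(2)$ acted only on the colourless fermions, its non-trivial content
would be $2$, $2+2$, $3$ or $4$, all excluded by (a). The content
$(3,2)+(\bar3,2)$ is excluded by (a) too. Up to conjugation, the coloured
fermions are therefore $(3,2)+2(\bar3,1)$, with three doublets.

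The colourless fermions must then have odd index. The four contents just listed
have indices $1,2,4,10$, so there is exactly one colourless doublet. Since 4
divides $N$, there are two singlets as well. We are now in the situation of
(\ref{sol}) and (\ref{eta}) with $r=1$, and $q\ne0$ by (C). This gives Table 1,
and hence (\ref{spinor}).

\emph{Type $4A_1$.} All representations of $\su(2)^4$ are self-conjugate, so
(C) requires a centre of positive dimension. Hence the rank is 5, the centre is
one-dimensional and $N=16$. By Lemma 1, $h,\mu_1,\dots,\mu_4$ is a basis of
$\ft^*$, and the $\nu_k$ are an orthogonal transform of the $\mu_k$. The
invariant form is $\sum\lambda_s^2=4(h^2+\sum\mu_k^2)$, so we may take this
basis to be orthonormal. The sixteen charges are then distinct, and all have
squared length $5/4$.

Three points of a sphere are never collinear, so each $\su(2)$ acts through
doublets and singlets only. A multiplet is thus a product of doublets over a
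subset $J\subset\{1,2,3,4\}$, with a central charge $y$. Because the length is
fixed, $J$ determines $y$ up to sign. Distinctness and (C) show that each
non-empty $J$ occurs at most once. By (a), each $j$ lies in at least two of the
sets that occur. Summing over the multiplets,
\[
16=\sum2^{|J|}\ge2\sum|J|\ge16 .
\]
So every $|J|$ is 1 or 2, and each $j$ lies in exactly two sets.

If $\{j\}$ occurred, the $j$-th factor would have $1+2$ doublets, against (A).
The sets are therefore the edges of a square, say $12,23,34,41$, and
(\ref{mixed}) gives them charges $y,-y,y,-y$. Let $\pm z_j$ be the weights of
the $j$-th doublet. We obtain (\ref{spinor}) with $v_{1,2}=z_1\pm z_3$,
$v_{3,4}=z_2\pm z_4$ and $v_5=-2y$.

Every surviving case has $N=16$ and spinor charges. Suppose finally that
$\dim G=12$ and the charges are distinct. Distinctness excludes $B_2$, while
$A_3$ and $4A_1$ require $\dim G'>12$. So $G'$ has type $A_2+A_1$. Its centre
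has positive dimension because $q\ne0$, and hence $G'=G$.
\end{proof}

The number 12 cannot be lowered. Take the algebra $\su(3)\oplus\fu(1)^3$, of
dimension 11, with coordinates $h,q,m$ on the centre. For an integer $k\ge4$
define $q'$ and $m'$ by
\[
m'+\sqrt{-3}\,q'=\omega\,(m+\sqrt{-3}\,q),\qquad
\omega=\frac{k+\sqrt{-3}}{k-\sqrt{-3}} .
\]
They are rational combinations of $q$ and $m$, with $3q'^2+m'^2=3q^2+m^2$. In
(\ref{munu}) put
\[
\mu=(x_1+q,\,x_2+q,\,x_3+q,\,m),\qquad\nu=(x_1+q',\,x_2+q',\,x_3+q',\,m').
\]
This describes two triplets, two antitriplets and four singlets, with distinct
charges. Conditions (A) and (M) hold by construction, and (C) holds because
$\omega\ne\pm1$.

Normalize the charges to squared length $5/4$ as above. Spinor charges of rank
5 have mutual scalar products $\frac14$ and $-\frac34$ only. Here, however,
\[
\bigl\langle\tfrac12h+m,\,-\tfrac12h+m'\bigr\rangle
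=\frac{k^2-3}{k^2+3}-\frac14>\frac14 .
\]
These numbers are all different, and each theory has finitely many scalar
products. So there are infinitely many inequivalent theories with 11 gauge
bosons and 16 fermions that do not have spinor charges. The twelve waves counted
in \cite{Was} lie exactly at the threshold of uniqueness.\footnote{The global
anomaly and the mass condition are also needed. Without the first,
$(3,2)_0+(\bar3,1)_{\pm1}$ is a solution with $N=12$. Without the second, the
family with no $\nu^c$ is a solution with $N=15$.}

\medskip
These results concern spectra and allowed couplings. We have not constructed a
dynamics whose solitons are the knots, and the values of the Yukawa couplings
remain free. The rule that families are labelled by planes is taken from
\cite{Was}; our contribution to it is that $d=3$, and with it the number of
planes, is forced. Within these limits the classification leaves no freedom
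beyond the known mixing of $Y$ with $B-L$. By Theorem 3, any other construction
with 12 waves and 16 distinguishable sources that satisfies (A), (C) and (M)
leads to the same fields.

\end{document}
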